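\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\bd}{\partial}
\newcommand{\mc}{\mathcal}
\newcommand{\e}{\varepsilon}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbd}{\mathbb{D}}
\newcommand{\val}{\mathrm{val}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ass}[thm]{Standing Assumption}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\begin{document}

\title[Wandering Polygons without Branch Points]
{Wandering Polygons without Wandering Branch Points}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A wandering polygon for the map $\theta\mapsto d\theta$ of the circle is
the combinatorial model of a wandering branch point in a Julia set of
degree $d$. We show that a polynomial can have the former without the
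latter. For every $d\ge 3$ we construct a polynomial with connected
Julia set and a wandering $d$-gon of external rays, none of which lands.
The limit sets of these rays form a non-degenerate wandering branch
continuum, and the Julia set has no wandering branch point.

The construction rests on a new source of wandering polygons: cascades
of satellite bifurcations. In its simplest form, period doubling, it
gives a wandering $d$-gon by an explicit formula. The digits of the
vertices are generated by a substitution, and the limit set has zero
entropy.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

When the Julia set of a polynomial is connected and locally connected,
its topology is recorded by a family of disjoint polygons in the unit
disk, and its branch points correspond to the polygons with at least
three vertices. Thurston proved that in degree two every such polygon
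is eventually periodic or critical. He asked whether this persists in
higher degree and, if not, what the counterexamples are like \cite{Th}.
This paper exhibits counterexamples of a new kind.

Throughout, $d\ge 3$, $\T=\mathbb{R}/\Z$ and $\sigma(\theta)=d\theta$.
For $T\subset\T$ we write $T_i=\sigma^i(T)$. Two finite subsets of $\T$
are \emph{unlinked} if one lies in a closed arc disjoint from the other.

\begin{dfn}[Wandering Polygon]
A set $T\subset \T$ with $N\ge 3$ points is a \emph{wandering $N$-gon}
if all the sets $T_i$ have $N$ points and are pairwise unlinked.
\end{dfn}

Kiwi showed that $N\le d$ \cite{K}, and Blokh and Levin extended this
bound to collections of polygons \cite{BL}. Childers proved that a
wandering $N$-gon needs $N-1$ recurrent critical leaves with a common
limit set \cite{C}. The first wandering triangles were found by Blokh
and Oversteegen \cite{BO1,BO2}. Further cubic examples are due to Blokh,
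Curry and Oversteegen \cite{BCO} and to Buff, Canela and Roesch
\cite{BCR}. In these examples the rays at the vertices land together, at
a wandering branch point.

For Julia sets which need not be locally connected, Blokh, Childers,
Levin, Oversteegen and Schleicher replaced points by continua
\cite{BCLOS}. Let $P$ be a monic polynomial of degree $d$ with connected
Julia set $J(P)$. Denote by $R_P(\theta)$ its external ray of angle
$\theta$. The \emph{limit set} of a ray is the set of its accumulation
points in $J(P)$.

\begin{dfn}[Wandering Branch Continuum]
The \emph{valence} $\val(W)$ of a continuum $W\subset J(P)$ is the
number of rays whose limit sets lie in $W$. We call $W$ a
\emph{wandering branch continuum} if $\val(W)\ge3$ and the sets
$P^i(W)$, $i\ge0$, are pairwise disjoint and contain no critical points.
If $W$ is a point, it is a \emph{wandering branch point}.
\end{dfn}

To our knowledge, every wandering branch continuum found so far is a
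point. Our main theorem shows that this is not forced.

\begin{thm}\label{MT1}
For every $d\ge3$ there are a polynomial $P$ of degree $d$, with
connected Julia set and all finite cycles repelling, a wandering $d$-gon
$T$, and two distinct points $b,\xi\in J(P)$ with the following
properties.
\begin{enumerate}
\item Each ray $R_P(\theta)$, $\theta\in T$, accumulates at both $b$ and
$\xi$. In particular, none of these rays lands.
\item The union $W$ of their limit sets is a non-degenerate wandering
branch continuum.
\end{enumerate}
\end{thm}

The polygon in Theorem~\ref{MT1} comes from an infinite cascade of
satellite bifurcations. The same mechanism, applied to period doubling,
gives a polygon that can be written down. Set
$$r=d-1,\qquad D=2^r .$$
For a digit $i\in\{0,\dots,D-1\}$, let $s(i)$ be the two-digit numeral
of $D(i+1)/2$ in base $D$. For an infinite word $x=i_1i_2\dots$, let
$\Phi(x)$ be the word $s(i_1)s(i_2)\dots$ with $D/2$ added, modulo $D$,
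to its first digit. Write each digit of $x$ with $r$ binary symbols, let
$x_1x_2\dots$ be the resulting binary word, and put
$$\kappa(x)=\frac1{r^2}+\sum_{k\ge1}x_kd^{-k}.$$

\begin{thm}\label{MT2}
There are unique words $x^0,\dots,x^r$ such that $x^k$ begins with
$D-2^k$ and $\Phi(x^k)=x^{k-1}$, with indices modulo $d$. The angles
$\kappa(x^0),\dots,\kappa(x^r)$ form a wandering $d$-gon. On its
$\omega$-limit set, $\sigma$ has zero entropy and factors onto an adding
machine.
\end{thm}

For $d=3$ the substitution is $0\mapsto02$, $1\mapsto10$, $2\mapsto12$,
$3\mapsto20$. The three words are
$$32120212\dots,\qquad 22021012\dots,\qquad 00121012\dots,$$
and the wandering triangle is approximately
$\{0.733316,\ 0.620845,\ 0.251846\}$.

Two older ideas enter the proofs. As in \cite{BO1,BCR}, the polygon is
made to approach the critical points in turn, at later and later times.
We achieve this by Douady's tuning \cite{D}. To keep the small Julia
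sets from shrinking we bifurcate very close to a cusp. This is how
Douady and Hubbard, and S{\o}rensen, obtained quadratic Julia sets which
are not locally connected and rays which do not land \cite{M,S1,S2}.
Their continuum contains the critical point, whereas ours must avoid all
critical points forever. The two ideas conflict: passing the polygon
from one critical point to the next requires a deformation of definite
conformal size, while the second idea permits only tiny perturbations.
We resolve this by showing that, after sufficiently many preparatory
bifurcations, the deformation is close to the identity in the plane.

\subsection{Applications: Branch Points of Julia Sets}\label{applic}

The extended Fatou--Shishikura inequality contains the following bound.

\begin{thm}[\cite{BCLOS}, Theorem 1.1]\label{EFS}
If $W^1,\dots,W^m$, $m\ge1$, are wandering branch continua of $P$ with
pairwise disjoint orbits, then
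$1+\sum_{k}(\val(W^k)-2)\le d-1$.
\end{thm}

In our examples the whole of this bound is used up by a continuum which
cannot be replaced by a point.

\begin{cor}\label{nopoint}
The continuum $W$ of Theorem~\ref{MT1} has valence exactly $d$, and the
polynomial $P$ has no wandering branch point.
\end{cor}

\begin{proof}
The first claim follows from Theorem~\ref{EFS}. Suppose that $z$ is a
wandering branch point. By the same theorem its orbit meets that of $W$,
say $P^m(z)\in P^i(W)$. At least three rays land at $P^m(z)$, and the
$d$ rays with angles in $T_i$ do not land. Thus $\val(P^i(W))\ge d+3$,
contrary to Theorem~\ref{EFS}.
\end{proof}

Infinitely many renormalizations cannot be avoided here. A finitely
renormalizable polynomial with connected Julia set and no irrationally
indifferent cycles has a locally connected Julia set, by Kozlovski and
van Strien \cite{KvS} and, allowing parabolic cycles, by Gao and Peng
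\cite{GP}. All of its rays then land.

We do not classify wandering polygons, and we do not know whether a
wandering branch continuum can contain a triod.
Sections~\ref{gaps} and \ref{towers} are elementary and prove
Theorem~\ref{MT2}. Sections~\ref{parab} and \ref{rays} prove
Theorem~\ref{MT1}.

\section{Cycles of Gaps}\label{gaps}

A \emph{hole} of a closed set in $\T$ is a component of its complement.
We read an infinite binary word $x$ also as the number $0.x\in\T$ and,
in blocks of $r$ symbols, as a word in base $D$. A number which is not a
dyadic rational determines its word.

\begin{dfn}[Gap]
A \emph{gap} is a set $G=g(\{0,1\}^{\mathbb N})\subset\T$, where $g$ is
a continuous injection taking the lexicographic order to the cyclic
order. We call $x$ the \emph{coordinate} of $g(x)$, and the first digit
of $x$ in base $D$ the \emph{digit} of $g(x)$. Two gaps are \emph{apart}
if one lies in the closure of a hole of the other.
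\end{dfn}

Being apart is a symmetric relation. The endpoints of a hole of $G$ are
given by the two expansions of a dyadic rational. The \emph{root hole}
is the one between $g(11\dots)$ and $g(00\dots)$.

\begin{dfn}[Cycle]
A \emph{cycle} of period $p$ is a family $\mc G=(G_j)_{j\in\Z/p}$ of
gaps which are pairwise apart, such that $\sigma$ maps $G_j$ onto
$G_{j+1}$, either preserving the coordinate or deleting its first binary
symbol. In the second case $G_j$ is \emph{critical}. We require that
exactly $r$ gaps be critical.
\end{dfn}

Thus $\sigma^p$ multiplies the coordinate by $D$. The endpoints of root
holes have period exactly $p$, because two gaps which are apart cannot
accumulate at a point from the same side. Every endpoint of a hole is
eventually mapped to an endpoint of a root hole.

Our starting cycle $\mc G^0$ has period $r$ and is given by
$g_j(x)=\kappa(x)+j/r$. The gap $G_j$ lies in the arc
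$1/r^2+[j/r,(j+1)/r]$. Since $d=r+1$, we have
$\sigma(g_j(x_1x_2\dots))=g_{j+1}(x_2x_3\dots)$, so all $r$ gaps are
critical.

\subsection{Tuning}

Fix $q\ge2$ and let $a=1/(D^q-1)$. For a word $x=i_1i_2\dots$ in base
$D$ define the real number
$$\tau(x)=\sum_{k\ge1}(i_k+1)\,D^{-1-q(k-1)} .$$
The map $\tau$ is increasing, and its image $X=X(q)$ lies in
$[D^{q-1}a,D^qa]=[(1+a)/D,\,1+a]$. We also regard $X$ as a gap in $\T$,
with coordinate $x$. Directly from the formula,
\begin{equation}\label{cyl}
\tau(i_1i_2\dots)=\frac{i_1+1}{D}+D^{-q}\tau(i_2i_3\dots)
\in\frac{i_1+1}D+\Big[\frac aD,\,a\Big].
\end{equation}
Hence $X$ is invariant, in $\T$, under multiplication by $D^q$ and under
translation by $1/D$. It does not contain $0$, so it contains no dyadic
rationals. Let $X_j=2^jX\subset\T$ for $j\in\Z/qr$.

\begin{lem}\label{model}
The sets $X_j$ are gaps. Doubling maps $X_j$ onto $X_{j+1}$, deleting
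the first symbol of the coordinate if $0\le j<r$ and preserving the
coordinate otherwise. Distinct gaps $X_j$, $X_k$ with $j\equiv k\pmod r$
are apart. Finally, $X_{qr-1}=X/2$, and $X/2+1/2$ is apart from every
$X_j$ with $j\equiv-1\pmod r$.
\end{lem}

\begin{proof}
Let $0\le e\le r$. By \eqref{cyl}, changing the first $e$ binary symbols
of $x$ changes $\tau(x)$ by a multiple of $2^{-e}$. If these symbols are
zero, then $\tau(x)$ lies in $[D^{q-1}a,\,2^{-e}+a]$, an interval
shorter than $2^{-e}$. So $X_e$ is a gap whose coordinate is $x$ with
$e$ symbols deleted, and $X_e\subset[2^eD^{q-1}a,\,1+2^ea]$.

For $r\le j\le qr$, formula \eqref{cyl} shows that $X_j$ is the image in
$\T$ of the real set $2^{j-qr}X$. This proves the claim about
coordinates. It also gives
$$X_{mr+e}\subset[2^eD^{m-1}a,\ 2^eD^ma]\qquad(1\le m<q,\ \ 0\le e<r).$$
For fixed $e$ these $q-1$ arcs and the arc containing $X_e$ have
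disjoint interiors, so the corresponding gaps are apart.

In particular, the gaps $X_{mr+r-1}$, $1\le m<q$, lie in the closure of
the root hole of $X_{r-1}$. Translation by $1/2$ preserves $X_{r-1}$ and
moves this hole to a different one, which gives the last claim.
\end{proof}

\begin{dfn}[Tuning]
Let $\mc G$ be a cycle of period $p$, numbered so that $G_0$ is
critical. The \emph{$q$-tuning of $\mc G$ with base $G_0$} consists of
the gap $G_0'$ given by $g_0'=g_0\circ\tau$, and of its images
$G_j'=\sigma^j(G'_0)$, $j\in\Z/pq$.
\end{dfn}

By Lemma~\ref{model}, the tuning is a cycle of period $pq$. Each old gap
contains $q$ new gaps, and these contain no endpoints of its holes. For
$0\le j<pq$, the gap $G_j'$ is critical if and only if $j<p$ and $G_j$
is critical.

\section{Towers and Wandering Polygons}\label{towers}

A \emph{tower} consists of cycles $\mc G^n$ of periods $p_n$, nested
gaps $F^0\supset F^1\supset\cdots$, and times $t_0\le t_1\le\cdots$.
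The map $\sigma^{t_n}$ sends $F^n$ onto a critical gap $C^n$ of
$\mc G^n$, and each of these $t_n$ iterates preserves the coordinate. We
begin with the cycle $\mc G^0$ above, $F^0=G_0$ and $t_0=0$.

To pass from level $n$ to level $n+1$, choose $q\ge2$ and one of three
steps.
\begin{enumerate}
\item[(N)] Tune with base $C^n$. Let $F^{n+1}$ consist of the points of
$F^n$ with coordinate in $X$, and let $t_{n+1}=t_n$.
\item[(M)] Tune with base the critical gap which comes next after $C^n$
in the cycle, and let $t_{n+1}>t_n$ be the time at which $F^n$ reaches
that gap. Let $F^{n+1}$ consist of the points of $F^n$ with coordinate
in $X/2$.
\item[(M$'$)] Do as in (M), with $X/2+1/2$ in place of $X/2$.
\end{enumerate}
In each case $C^{n+1}$ is the gap $G_0'$ of the tuning. If only (N) and
(M) are used, then $F^n$ belongs to $\mc G^n$ for every $n$.

A point of $F^{n+1}$ with coordinate $x$ has coordinate $\tau(x)$,
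$\tau(x)/2$ or $\tau(x)/2+1/2$ in $F^n$, according to the step. By
\eqref{cyl}, if its digit in $F^{n+1}$ is $i$, then its digit in $F^n$
is, modulo $D$,
\begin{equation}\label{digits}
i+1,\qquad \Big\lfloor\frac{i+1}2\Big\rfloor,\qquad\text{or}\qquad
\chi(i):=\Big\lfloor\frac{i+1}2\Big\rfloor+\frac D2 .
\end{equation}
The polygons come from the following observation: \emph{$\chi$ permutes
the $d$ digits $D-2^k$, $0\le k\le r$, cyclically.} Indeed,
$\chi(D-2^k)=D-2^{k-1}$ for $1\le k\le r$, and $\chi(D-1)=0=D-2^r$.

\begin{lem}\label{apart}
For each $n$, any two of the gaps $\sigma^i(F^n)$, $i\ge0$, are equal or
apart.
\end{lem}

\begin{proof}
This holds for $n=0$. Assume it for $n$, and consider
$\sigma^i(F^{n+1})$ and $\sigma^j(F^{n+1})$. We may suppose that
$\sigma^i(F^n)=\sigma^j(F^n)=H$. The first iterate which takes $H$ to a
critical gap preserves cyclic order on $H$, so we may also suppose that
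$H$ is critical. Then $i,j\ge t_n$. Each of our two gaps therefore
either belongs to $\mc G^{n+1}$, or is the subset of $C^n$ with
coordinates in $X/2+1/2$. Lemma~\ref{model} now applies.
\end{proof}

\begin{prop}\label{wander}
Suppose that a tower has infinitely many steps of type {\rm(M)} or
{\rm(M$'$)}. Then every finite set $T\subset\bigcap_nF^n$ with at least
three points is a wandering polygon. On its $\omega$-limit set, $\sigma$
has zero entropy and factors onto the adding machine
$\varprojlim\Z/p_n$.
\end{prop}

\begin{proof}
Since $t_n\to\infty$, every iterate of $\sigma$ is injective on $T$.
Given $i<j$, choose $n$ with $p_n>j-i$. The gaps $\sigma^i(F^n)$ and
$\sigma^j(F^n)$ are distinct, so they are apart. Hence $T_j$ lies in the
closure of a hole of $\sigma^i(F^n)$. The set $T_i$ misses this closed
arc, because its coordinates in $\sigma^i(F^n)$ are not dyadic. Thus
$T_i$ and $T_j$ are unlinked.

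For every $n$ the $\omega$-limit set lies in the union of the gaps of
$\mc G^n$, on which the entropy of $\sigma$ is $(\log D)/p_n$. It also
lies in the gaps of $\mc G^{n+1}$, so it avoids the points shared by two
gaps of $\mc G^n$. These gaps therefore cut it into $p_n$ disjoint
closed sets which are permuted cyclically. This gives the factor map.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MT2}]
Use the step (M$'$) with $q=2$ at every level. For $q=2$ we have
$\tau(x)/2=\sum_k\frac{D(i_k+1)}2D^{-2k}$, so the word of
$\tau(x)/2+1/2$ is $\Phi(x)$. The first $m$ digits of $x$ determine the
first $2m$ digits of $\Phi(x)$, and $\Phi$ acts on first digits by
$\chi$. The words $x^k$ therefore exist and are unique. Each of them is
in the image of every power of $\Phi$, so $\kappa(x^k)\in F^n$ for all
$n$. Apply Proposition~\ref{wander}.
\end{proof}

For Theorem~\ref{MT1} we need the gaps $F^n$ to be periodic, so we
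cannot use (M$'$). A \emph{block} is a sequence of $j$ steps (N), where
$j\equiv D/2\pmod D$, followed by one step (M). The numbers $q$ in these
steps are arbitrary.

\begin{cor}\label{blocks}
If a tower is an infinite succession of blocks, then $\bigcap_nF^n$
contains a wandering $d$-gon.
\end{cor}

\begin{proof}
By \eqref{digits}, each block acts on digits by $\chi$. There are $d$
ways to assign digits $D-2^k$ to the ends of all blocks compatibly with
$\chi$, and they differ already at level $0$. Each of them defines a
nested sequence of non-empty compact subsets of the gaps $F^n$. Choose a
point in each of the $d$ intersections and apply
Proposition~\ref{wander}.
\end{proof}

\section{Parabolic Polynomials}\label{parab}

From now on all polynomials are monic and centered, and have connected
Julia sets. They have degree $d$, apart from the model family in the
proof of Lemma~\ref{bif}. Quasiconformal maps are normalized to be
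$z+O(1/z)$ at infinity. We use the fact that geometrically finite
polynomials have locally connected Julia sets \cite{TY}, and hence that
their bounded Fatou components are Jordan domains.

Suppose that the rays at the endpoints of a hole $I$ land together. They
cut the plane into two open sets. The one containing the rays with
angles in $I$ is the \emph{wake} of $I$.

\begin{dfn}[Carrier]
A geometrically finite polynomial \emph{carries} the cycle $\mc G$ if it
has bounded Fatou components $U_j$ such that the landing point of the
ray of angle $g_j(x)$ depends only on the number $0.x$, and this defines
a homeomorphism $\T\to\bd U_j$. The image of $0$ is the \emph{root} of
$U_j$. The carrier is \emph{parabolic} if each $U_j$ is an immediate
basin of its root.
\end{dfn}

The component of a critical gap contains one simple critical point, and
this accounts for all $r$ critical points. Every bounded Fatou component
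other than $U_j$ lies in the wake of a hole of $G_j$. A parabolic
carrier has only one non-repelling cycle in $\C$.

\begin{lem}\label{start}
If $\lambda=e^{2\pi i/r}$, then $P(z)=\lambda z+z^d$ is a parabolic
carrier of $\mc G^0$.
\end{lem}

\begin{proof}
The origin is parabolic with $r$ petals, and $P$ commutes with
$z\mapsto\lambda z$. So each of the $r$ immediate basins contains one
critical point, and $P$ permutes the rays landing at $0$ as this
rotation does. If a sector between adjacent rays has angular width
$\ell$ and contains $k$ critical points, it follows that $d\ell-k=\ell$.
Thus $k\ge1$, and there are exactly $r$ rays. Their angles satisfy
$d\theta=\theta+1/r$, so they are $1/r^2+j/r$.

The gap $G_j$ is the set of angles whose orbits visit the closed sectors
in cyclic order, starting with the $j$-th. A point of $\bd U_{j+1}$
other than $0$ has two preimages in the $j$-th sector, and both lie on
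$\bd U_j$. By induction, the endpoints of the holes of $G_j$ land in
pairs on $\bd U_j$, at the points with the corresponding dyadic internal
angles. The claim follows by continuity.
\end{proof}

\begin{dfn}[Aligned]
Let $G_0$ be a critical gap, and let $0=j_0<\dots<j_{r-1}<p$ be the
indices of the critical gaps. Denote the corresponding critical points
of a carrier $P$ by $c_0,\dots,c_{r-1}$. We say that $P$ is
\emph{aligned at $G_0$} if
\begin{equation}\label{rel}
P^{j_k}(c_0)=c_k\qquad(1\le k\le r-1).
\end{equation}
\end{dfn}

Let $\Sigma$ be the algebraic set defined by \eqref{rel} in the space of
all monic centered polynomials with marked critical points. Then
\emph{$\dim\Sigma\le1$}. To see this, let $M$ be the value of the Green
function at $c=c_{r-1}$, which by \eqref{rel} is its maximum over the
critical points. The usual estimates for univalent maps give
$|P(c)-c|\ge e^{dM}-O(e^M)$, and the polynomials with bounded $M$ form a
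bounded set \cite{BH}. So the fibers of the function $P(c)-c$ on
$\Sigma$ are bounded algebraic sets, and hence are finite.

\subsection{Bifurcation}

Let $f$ be a hyperbolic carrier with non-zero multiplier. Take a simple
closed curve in the quotient torus of its attracting cycle, avoiding the
critical orbits, whose lifts join the cycle to repelling periodic
points. Let $\Gamma$ be the union of the closures of these arcs.
\emph{Pinching} means stretching an annulus around the curve to infinite
modulus. It gives a path of polynomials $f_t=h_t\circ f\circ h_t^{-1}$,
with $h_t$ quasiconformal and conformal on the basin of infinity. We use
the following case of the pinching and plumbing theorems of Cui and Tan
\cite{CT}; for polynomials see also \cite{Ha,HT}.

\begin{thm}[Cui and Tan \cite{CT}]\label{pinch}
\ \begin{enumerate}
\item Suppose that no component of $\bigcup_nf^{-n}(\Gamma)$ separates
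the plane. Then $f_t$ converges to a geometrically finite polynomial,
and $h_t$ converges uniformly to a semiconjugacy $h$ whose non-trivial
fibers are these components. The components of $\Gamma$ are sent to
parabolic points.
\item Every parabolic carrier arises in this way from a hyperbolic
polynomial $f$. Here $\Gamma$ has one arc in each periodic component,
ending at its root, and $h$ is injective on $J(f)$.
\end{enumerate}
\end{thm}

The map $h$ takes rays to rays of the same angles. So the polynomial $f$
in (2) carries the same cycle as the given one.

\begin{lem}[Bifurcation]\label{bif}
Let $P$ be a parabolic carrier of a cycle $\mc G$ of period $p$, aligned
at $G_0$. For each $q\ge2$ there is a parabolic carrier $P_q$ of the
$q$-tuning with base $G_0$, aligned at $G'_0$, whose parabolic cycle has
period $p$. Rays which land together for $P$ do so for $P_q$. As
$q\to\infty$ we have $P_q\to P$, and the following holds for each gap
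$G$ of $\mc G$, with component $U$.
\begin{enumerate}
\item The components of $P_q$ whose gaps lie in $G$ have a common root,
which tends to the root of $U$.
\item Fix $m$ and $\e>0$. For large $q$, every critical point of $P_q^m$
either lies in the wake of a hole of $G$, or is within $\e$ of a
critical point of $P^m$ in $U$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $f$ and $h$ be given by Theorem~\ref{pinch}(2). The fibers of $h$
over critical points are trivial, so $f$ satisfies \eqref{rel}. Its
quotient torus is therefore marked by a single critical orbit. Write the
torus as $\C/(\zeta\Z+2\pi i\Z)$, where $e^\zeta$ is the multiplier and
$\zeta$ is the class of the curve which is pinched to give $P$.

A deformation supported in the attracting basin depends only on the
corresponding point in the Teichm\"uller space of the marked torus
\cite{MS}. These deformations thus form a holomorphic family
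$f_\zeta\in\Sigma$, $\mathrm{Re}\,\zeta<0$. The attracting periodic
points and the critical points of $f_\zeta^m$ move holomorphically. All
these functions of $\zeta$, and the coefficients of $f_\zeta$, are
bounded. They are algebraic over $\C(e^\zeta)$, because
$\dim\Sigma\le1$. Hence they extend continuously to the imaginary axis.

An annulus in the class $\omega$ has modulus at most
$2\pi|\mathrm{Re}\,\zeta|/|\omega|^2$. So $\zeta\to0$ when the class
$\zeta$ is pinched, and $\zeta\to2\pi i/q$ when the class
$q\zeta-2\pi i$ is pinched. In particular $P=f_0$.

A curve in the class $q\zeta-2\pi i$ lifts, in each periodic component,
to a star of $q$ arcs with rotation number $1/q$. The arcs end at
distinct points, whose internal angles are periodic and non-zero, hence
not dyadic. So the stars and their preimages are disjoint trees, and
Theorem~\ref{pinch}(1) applies. Let $P_q=f_{2\pi i/q}$ be the limit and
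$h^q$ the semiconjugacy. Then $P_q\to P$, and rays which land together
for $P$ do so for $f$, and hence for $P_q$.

To identify the components of $P_q$, compare with the model family
$z^D+c(\zeta)$, where
$$c(\zeta)=w-w^D,\qquad w=D^{-1/(D-1)}e^{\zeta/(D-1)} .$$
The fixed point $w$ has multiplier $e^\zeta$. The class $\zeta$ lifts to
an arc ending at the point of angle $0$; this is clear for real $\zeta$,
and follows in general by deformation. The return map of $f$ on $U_0$
has degree $D$ and a single critical point. It is therefore conformally
conjugate to the model on its basin, and the conjugacy takes the
coordinate on $\bd U_0$ to the external angle.

The parameter $c(2\pi i/q)$ is the root of the $1/q$-limb adjacent to
the real cusp. It is standard that the rays of angles $D^ka$ land at its
parabolic point, and that its critical Fatou component is bounded by the
landing points of the angles $\tau(x)$, with internal angle $0.x$
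\cite{D,EMS}. The star and its preimages cut $U_0$ exactly as they cut
the model basin. Hence $P_q$ is a parabolic carrier of the tuning. The
relations \eqref{rel} pass to the limit and say that it is aligned at
$G_0'$.

Now let $V$ be the component of $f$ with gap $G$, and let $z\in V$ be
its attracting point. The root of $U$ is $h(z)$, and the common root in
(1) is $h^q(z)$. These are the values at $0$ and at $2\pi i/q$ of one
continuous function, which proves (1).

Every critical point of $P_q^m$ is $h^q(y)$ for a critical point $y$ of
$f^m$. If $y\in V$, then in the same way $h^q(y)\to h(y)$, and $h(y)$ is
a critical point of $P^m$ in $U$. Otherwise $y$ lies in the wake of a
hole of $G$. Then so does $h^q(y)$, since it is a Fatou point and $h^q$
is a uniform limit of homeomorphisms which respect the rays.
\end{proof}

\subsection{Changing the Alignment}

Let $F$ be a gap of a cycle, and let $t\ge0$ be the first time at which
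it reaches a critical gap. The \emph{center} of its component $U$ is the
unique critical point of $P^{t+1}$ in $U$.

\begin{lem}[Surgery]\label{surg}
Let $P$ be a parabolic carrier of $\mc G$, and let $C'$ be a critical
gap. There are a parabolic carrier $Q$ of $\mc G$ aligned at $C'$, and a
quasiconformal map $h$ which is conformal on the basin of infinity of
$P$ and conjugates $P$ to $Q$ on the closure of that basin.

Suppose in addition that $P$ is aligned at the critical gap $C$
preceding $C'$. Then $h$ is $K$-quasiconformal, where $K$ depends only
on $d$. Moreover, let $F$ be a gap of $\mc G$ for which $C$ is the first
critical gap reached, let $U$ be its component, and let $t'$ be the time
at which it reaches $C'$. Then $h^{-1}$ takes the critical points of
$Q^{t'+1}$ in $h(U)$ to points at hyperbolic distance at most $K$ from
the center of $U$.
\end{lem}

\begin{proof}
Uniformize each $U_j$ by $\bbd$, sending the center to $0$ and the root
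to $1$. Then $P$ becomes the identity on the non-critical components,
and $z\mapsto M_k(z^2)$ on the critical ones, where $M_k$ is an
automorphism of $\bbd$ fixing $1$. The return maps are Blaschke products
with a parabolic point at $1$ whose Julia set is the circle;
equivalently, $1$ is a triple fixed point.

Alignment at $G_0$ means that $M_0,\dots,M_{r-2}$ are the identity. The
triple fixed point then forces $M_{r-1}(w)=(w+u)/(1+uw)$ with
$u=(D-1)/(D+1)$. Thus for each critical gap there is exactly one aligned
model, and it depends only on $d$.

Consider the model of $P$ and the model aligned at $C'$. Their return
maps are conjugate on the circle, by maps fixing $1$, to multiplication
by $D$, and these conjugacies turn each map $M_k(z^2)$ into doubling. So
the two models are conjugate on the circles. The conjugacies are
quasisymmetric, since the return maps have the same degree and their
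only parabolic points correspond and have the same multiplicity
\cite{Mc,LPS}. Extend them quasiconformally to the disks.

Using these extensions, replace $P$ on each $U_j$ by the new model, as
in \cite{Mc}. The resulting map is continuous and agrees with $P$
outside $\bigcup U_j$, so it is quasiregular by Rickman's lemma
\cite{R}. It preserves the conformal structure on $\bigcup U_j$ induced
by the extensions. Pull this structure back by $P$ to the preimages of
the $U_j$, and use the standard structure elsewhere. Straightening gives
$h$ and $Q$.

If $P$ is aligned at $C$, both models depend only on $d$, so the
extensions can be fixed once and for all. This bounds the dilatation.
In the uniformizing coordinate of $U$, the critical points in the last
claim correspond to three points of $\bbd$ which depend only on $d$.
\end{proof}

\section{Rays Which Do Not Land}\label{rays}

In this section towers use only the steps (N) and (M). A polynomial
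\emph{of level $n$} is a parabolic carrier of $\mc G^n$, aligned at
$C^n$, for which the rays at the endpoints of each hole of each gap of
$\mc G^0,\dots,\mc G^{n-1}$ land together. Denote by $b(P)$ and $\xi(P)$
the center and the root of its component with gap $F^n$.

Lemma~\ref{bif} produces a polynomial of level $n+1$ for the step (N).
Lemma~\ref{surg} followed by Lemma~\ref{bif} does the same for the step
(M). In both cases the new component misses the wakes of the holes of
$F^n$, so Lemma~\ref{bif}(2) locates its center.

We shall repeatedly pass to limits. The following properties are open in
the space of polynomials with connected Julia set.
\begin{enumerate}
\item[(a)] All cycles up to a given period are repelling.
\item[(b)] Two given rational rays land together, at a point whose orbit
avoids the critical points and ends in a repelling cycle \cite{GM}. A
given precritical point lies in their wake.
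\item[(c)] Each ray with angle in a given compact set meets a given open
disk at a potential in a given compact interval of $(0,\infty)$.
\end{enumerate}
For a polynomial of level $n$, the ray pairs of lower levels land as in
(b). Indeed, all critical points are in the Fatou set, and the rays at
the parabolic cycle have period $p_n$, which differs from the periods at
lower levels. Also, the period of the parabolic cycle tends to infinity
along our constructions.

\begin{ass}\label{SA}
In the sequences below, each polynomial can be chosen arbitrarily close
to the previous one. At each stage we fix a closed ball around it,
inside the previous open ball, on which finitely many properties of the
kinds {\rm(a)--(c)} hold. The radii tend to zero, and every property in
a countable list is imposed at some stage. In this way we arrange that
the sequence converges, that all finite cycles of the limit are
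repelling, and that in the limit the ray pairs of all levels land
together.
\end{ass}

The filled Julia set of such a limit has empty interior, by the
classification of Fatou components.

\subsection{An Infinite Run of Steps (N)}

The next lemma describes an auxiliary limit, which we shall approach but
not use as the final polynomial.

\begin{lem}\label{run}
Let $P$ be of level $n$, let $\mc N$ be an open neighborhood of $P$, and
let $\e>0$. There are an infinite sequence of steps {\rm(N)} and
polynomials $P_j$ of level $n+j$, converging to some $P_\infty\in\mc N$,
with the following properties.
\begin{enumerate}
\item The points $b(P_j)$ and $\xi(P_j)$ converge to points $b_\infty$
and $\xi_\infty$ within $\e$ of $b(P)$ and $\xi(P)$.
\item For every $\theta\in\Theta=\bigcap_jF^{n+j}$, the ray
$R_{P_\infty}(\theta)$ accumulates at $\xi_\infty$ and at a point within
$\e$ of $b(P)$.
\item If $Q_j$ and $h_j$ are obtained from $P_j$ by Lemma~\ref{surg},
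with $C'$ the critical gap following $C^{n+j}$, then $Q_j\to P_\infty$
and $h_j\to\mathrm{id}$ uniformly.
\end{enumerate}
\end{lem}

\begin{proof}
Put $P_0=P$ and $t=t_n$. Obtain $P_{j+1}$ from $P_j$ by
Lemma~\ref{bif}, following Standing Assumption~\ref{SA}. The steps (N)
change neither $t$ nor the relations \eqref{rel}, so all $P_j$ lie on
one curve $\Sigma$. We make three further requirements.

First, the points $b(P_j)$ and $\xi(P_j)$ should move by less than
$2^{-j-2}\e$ at the step from $P_j$ to $P_{j+1}$. Lemma~\ref{bif} allows
this, and (1) follows.

Second, we choose $P_1$ to be a smooth point of $\Sigma$, which excludes
only finitely many $q$. By Lemma~\ref{bif}(2) we may also assume that
each critical point of $P_1^{t+1}$ is within $\e$ of $b(P)$ or lies in
the wake of a hole of $F^n$. We keep both properties on the ball around
$P_1$, so that they hold for $P_\infty$.

Third, let $\theta_j$ be the point of $F^{n+j}$ with coordinate
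$00\dots$. The ray $R_{P_j}(\theta_j)$ lands at $\xi(P_j)$. Choose a
potential $\gamma_j<2^{-j}$ at which it is within $2^{-j}$ of this
point. By \eqref{cyl}, the points of $F^{n+j+1}$ whose digit in
$F^{n+j}$ is $0$ have coordinates in $[a/D,a]$, so they tend to
$\theta_j$ as $q\to\infty$. Take $q$ so large, and the later polynomials
so close to $P_j$, that the rays with these angles are within
$2^{-j+1}$ of $\xi(P_j)$ at potential $\gamma_j$.

We prove (2). By \eqref{digits}, the digit of $\theta\in\Theta$
decreases by one modulo $D$ at each step, so it equals $0$ infinitely
often. By the third requirement, the limit set $L$ of
$R_{P_\infty}(\theta)$ contains $\xi_\infty$.

Let $\theta'\in F^n$ have the coordinate of $\theta$ plus $1/2$. Since
$\tau$ commutes with translation by $1/2$, we have $\theta'\in\Theta$.
Also $\sigma^{t+1}(\theta')=\sigma^{t+1}(\theta)$. Take points of
$R_{P_\infty}(\theta')$ tending to $\xi_\infty$, and the points of
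$R_{P_\infty}(\theta)$ at the same potentials. Corresponding points are
distinct and have the same image under $P_\infty^{t+1}$. Passing to the
limit, either $\xi_\infty$ is a critical point of $P_\infty^{t+1}$, or
this map is not injective on $L$.

The image of $L$ is a non-separating plane continuum with empty
interior, so it is tree-like. By a theorem of Heath, a locally injective
map from a continuum onto a tree-like continuum is injective \cite{He}.
In either case, then, $L$ contains a critical point of
$P_\infty^{t+1}$. Since $\theta\in F^n$, the set $L$ misses the wakes of
the holes of $F^n$. By the second requirement, this critical point is
within $\e$ of $b(P)$.

We prove (3). The maps $h_j$ are $K$-quasiconformal, so along a
subsequence $h_j\to h$ and $Q_j\to Q_\infty$. The map $h$ is conformal
on the basin of infinity of $P_\infty$ and conjugates $P_\infty$ to
$Q_\infty$ there. This basin is dense, so $h$ is a conjugacy on the
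whole plane, and its Beltrami coefficient $\mu$ is invariant.

Suppose that $\mu\ne0$. Integrating $v\mu$ for small $v\in\C$ gives a
holomorphic family in $\Sigma$ of polynomials conjugate to $P_\infty$.
The family is not constant: otherwise the conjugacies would be the
identity on the basin of infinity, and hence everywhere. As $P_\infty$
is a smooth point of the curve $\Sigma$, the family covers a
neighborhood of $P_\infty$ in $\Sigma$. Thus $P_j$ is conjugate to
$P_\infty$ for large $j$. This is impossible, because the filled Julia
set of $P_j$ has interior and that of $P_\infty$ does not. Therefore
$\mu=0$, $h=\mathrm{id}$ and $Q_\infty=P_\infty$.
\end{proof}

\subsection{One Block}

We can now perform the step (M) by a small perturbation.

\begin{prop}\label{oneblock}
Let $P$ be of level $n$, let $\mc N$ be an open neighborhood of $P$, and
let $\e>0$. There are a block, ending at some level $n'$, and a
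polynomial $P'\in\mc N$ of level $n'$ with the following properties.
\begin{enumerate}
\item $|b(P')-b(P)|<\e$ and $|\xi(P')-\xi(P)|<\e$.
\item There is $\gamma>0$ such that each ray $R_{P'}(\theta)$,
$\theta\in F^{n'}$, meets both open $\e$-disks centered at $b(P)$ and
$\xi(P)$, at potentials in $[\gamma,\e]$.
\end{enumerate}
\end{prop}

\begin{proof}
Apply Lemma~\ref{run} with $\e/2$. By Lemma~\ref{run}(2) and the
compactness of $\Theta$, there is $\gamma>0$ such that the conclusion of
(2) holds for all angles near $\Theta$ and all polynomials near
$P_\infty$. For large $j$, the gap $F^{n+j}$ lies in this neighborhood
of $\Theta$, and $Q_j$ lies in $\mc N$ and in this neighborhood of
$P_\infty$.

Let $U$ be the component of $P_j$ with gap $F^{n+j}$. The root of
$h_j(U)$ is $h_j(\xi(P_j))$, which tends to $\xi_\infty$ as
$j\to\infty$.

The point $b_\infty$ has bounded orbit, so it lies in $J(P_\infty)$ and
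is approximated by repelling periodic points. These persist for $P_j$
and are not in $U$. Hence the distance from $b(P_j)$ to $\bd U$ tends to
$0$. By Koebe's theorem, the hyperbolic disk in $U$ of radius $K$ around
$b(P_j)$ has Euclidean diameter tending to $0$. Let $t'$ be the time at
which $F^{n+j}$ reaches the critical gap following $C^{n+j}$. By
Lemma~\ref{surg}, and because $h_j\to\mathrm{id}$, all critical points
of $Q_j^{t'+1}$ in $h_j(U)$ tend to $b_\infty$.

Fix a large $j\equiv D/2\pmod D$, and discard the later steps. Apply
Lemma~\ref{bif} to $Q_j$, at the gap where it is aligned and with $q$
large. This performs the step (M), and gives $P'$ close to $Q_j$, so (2)
holds. By Lemma~\ref{bif}(1), the point $\xi(P')$ is close to the root
of $h_j(U)$. By Lemma~\ref{bif}(2) with $m=t'+1$, the point $b(P')$ is
close to a critical point of $Q_j^{t'+1}$ in $h_j(U)$. This proves (1).
\end{proof}

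\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem~\ref{MT1}]
Lemmas~\ref{start} and \ref{surg} give a polynomial $P_0$ of level $0$.
Put $\delta=|b(P_0)-\xi(P_0)|>0$, and choose $\e_k>0$ with
$\sum_k\e_k<\delta/2$. Apply Proposition~\ref{oneblock} repeatedly, with
$\e=\e_k$, to obtain polynomials $P_k$ and an infinite succession of
blocks.

We follow Standing Assumption~\ref{SA} and add two kinds of properties
to its list. The first is Proposition~\ref{oneblock}(2), for each block.
The second is that, for each $n$ and each non-critical gap $H$ of
$\mc G^n$, every critical point lies in the wake of a hole of $H$. This
holds for polynomials of level greater than $n$, since the critical gaps
are apart from $H$.

Let $P=\lim P_k$, $b=\lim b(P_k)$ and $\xi=\lim\xi(P_k)$. Then
$b\neq\xi$. By Corollary~\ref{blocks}, the set $\bigcap_nF^n$ contains a
wandering $d$-gon $T$. For $\theta\in T$ and every $k$, the ray
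$R_P(\theta)$ passes within $\e_k$ of both $b(P_k)$ and $\xi(P_k)$, at
potentials at most $\e_k$. So it accumulates at $b$ and at $\xi$. This
proves (1), and shows that $W$ is a non-degenerate continuum with
$\val(W)\ge d$.

The set $P^i(W)$ is the union of the limit sets of the rays with angles
in $T_i$. It therefore misses the wakes of all holes of $\sigma^i(F^n)$,
for every $n$. If $t_n>i$, this gap is not critical, and all critical
points lie in these wakes. Hence $P^i(W)$ contains no critical point.

Finally, let $i<j$ and choose $n$ with $p_n>j-i$. Then $T_j$ lies in the
closure of a hole $I$ of $\sigma^i(F^n)$, so $P^j(W)$ lies in the
closure of the wake of $I$. The closure of $I$ lies in a hole $I'$ of
$\sigma^i(F^{n+1})$. The ray pairs of $I$ and $I'$ land at different
points, because their angles eventually have the different periods $p_n$
and $p_{n+1}$. So the closure of the wake of $I$ is contained in the
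wake of $I'$, which misses $P^i(W)$. Thus $P^i(W)$ and $P^j(W)$ are
disjoint, and (2) is proved.
\end{proof}

\end{document}
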